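# Hodge numbers of degeneracy loci and an exclusion-process formula for Brill–Noether varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Chen and Tarasca gave a recursion for the Hirzebruch classes, and hence the $\chi_y$-genera, of vexillary degeneracy loci. For arbitrary flagged rank conditions on a transverse section of an ample Hom bundle, we compute all intersection Hodge numbers and the full Hodge–Deligne polynomial. For a general twice-marked curve, we show that the Hirzebruch classes of all Brill–Noether loci are given by one operator $e^{\theta\mathcal L}$, where $\mathcal L$ generates the multispecies asymmetric exclusion process. This yields tableau formulas in every dimension and answers both open questions of Anderson–Chen–Tarasca. We also replace their recursion by a closed formula.

## 1. Introduction

### 1.1. Previous results

Parusiński and Pragacz [PP] computed Chern–Schwartz–MacPherson classes for a single rank condition. Anderson, Chen and Tarasca [ACT] treated Hirzebruch classes of vexillary loci recursively and applied this to one-pointed Brill–Noether varieties. They asked for the two-pointed case, and for tableau formulas for the $\chi_y$-genus. Jeon [Je] extended their method to isotropic loci.

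Motivic Chern classes of Schubert and matrix Schubert cells are known through weight functions, Hecke operators and $R$-matrices [FRW, AMSS, KZ, SXZ]. Rimányi [Ri] interprets the Grassmannian case at $y=-1$ through the stochastic six-vertex model.

For two-pointed Brill–Noether loci, the fundamental class is known for all permutations [Pf], and $\chi(\mathcal O)$ is known for ramification conditions [ACT2, CP]. For totally ramified covers of $\mathbb P^1$, see [Ag] for irreducibility and [BH] for $\chi(\mathcal O)$.

Lefschetz theorems for a single rank condition are in [FL, De]. Felisetti and Fontanari [FF] computed the Betti numbers of $G^r_d$ and the intersection Betti numbers of $W^r_d$.

To my knowledge, Theorems A–D below are new beyond these special cases. Proposition 1 is a version of the known $R$-matrix formulas, and I prove it in the form needed.

### 1.2. Notation

Varieties are complex, cohomology is rational, and **$q=-y$**. For $Y\to X$ with $X$ smooth, let $T(Y)\in CH^*(X)_{\mathbb Q}[q]$ be the Hirzebruch class [BSY]. It is additive in $Y$, satisfies $T(Y\times\mathbb A^1)=qT(Y)$, commutes with proper push-forward, and satisfies Verdier–Riemann–Roch for smooth maps. If $\alpha_i$ are the Chern roots of $X$, then $T(X)=\prod\tau(\alpha_i)$, where
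$$\tau(t)=\frac{t}{\beta(t)},\qquad \beta(t)=\frac{1-e^{-(1-q)t}}{1-qe^{-(1-q)t}}=t+O(t^2).$$
Write $HD(Y;u,v)$ for the Hodge–Deligne polynomial and $\chi(Y)=HD(Y;q,1)$ for the $\chi_y$-genus. If $X$ is projective, $\chi(Y)=\int_XT(Y)$.

On $\mathbb Z[q]$-valued functions of permutations, define
$$(h_i\psi)(w)=\varepsilon\cdot\big(\psi(ws_i)-\psi(w)\big),\qquad \varepsilon=\begin{cases}1&w(i)<w(i+1),\\ q&w(i)>w(i+1).\end{cases}\tag{1}$$

### 1.3. Degeneracy loci

Let $X$ be smooth, connected and quasi-projective, and let $\varphi:E\to F$ be a map of bundles of ranks $e,f$. Suppose $E$ has a partial flag of subbundles $E_a$ and $F$ a partial flag of quotients $F_b$, indexed by rank.

The parabolic group $\Gamma\subset GL_e\times GL_f$ preserving such flags has finitely many orbits $O$ on the space of matrices. Let $D_O^\circ$ and $D_O$ be the loci where $\varphi$ lies in $O$ and in $\overline O$. Call $\varphi$ *transverse* if the map from the bundle of adapted frames to the space of matrices is smooth. This holds for general $\varphi$ when $\mathrm{Hom}(E,F)$ is globally generated.

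For complete flags, the orbits correspond to words $\omega\in\{1,\dots,f,\infty\}^e$ with no repeated finite letter, through
$$\dim\ker(E_a\to F_b)=\#\{i\le a:\omega_i>b\}.$$
A permutation $w\in S_{e+f}$ gives the word $w(1)\cdots w(e)$, with letters above $f$ replaced by $\infty$. So any function $\psi$ on $\Gamma$-orbits is a function on $S_{e+f}$. Put $T(\psi)=\sum_O\psi(O)T(D_O^\circ)$.

Using the splitting principle, let $x_i=-c_1(E_i/E_{i-1})$ and $z_j=c_1(\ker(F_j\to F_{j-1}))$. Define
$$R_i(t)=1+\beta(t)h_i,\qquad Z_i(x)=R_{i+f-1}(x+z_f)\cdots R_{i+1}(x+z_2)R_i(x+z_1),$$
$$Z=Z_1(x_1)\cdots Z_e(x_e),\qquad \Phi_\psi=(Z\psi)(\mathrm{id}).$$

**Proposition 1.** *If $\varphi$ is transverse, then $T(\psi)=\Phi_\psi\cdot T(X)$.*

Let $I_O(O')\in\mathbb Z[q]$ be the Poincaré polynomial of the local intersection cohomology of $\overline O$ along $O'$, with $q$ in degree 2. Pulling back along the smooth map from $GL_{e+f}$ to its corner matrices identifies it with a Kazhdan–Lusztig polynomial [KL2]:
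$$I_O(O')=P_{w_0v,\,w_0w}(q).$$
Here $w$ is the shortest permutation representing $O$, and $v$ represents $O'$. The matrix $I=(I_O(O'))$ is unitriangular. At the zero orbit write $I_O(0)=P_{\mathrm{id},w_0w}=\sum_kp_kq^k$.

**Theorem A.** *Let $X$ be projective, $\varphi$ transverse, and $\mathrm{Hom}(E,F)$ ample. Suppose $\rho=\dim X-\operatorname{codim}O\ge0$, and let $ih^{i,j}$ be the Hodge numbers of $IH^{i+j}(D_O)$.*

1. *For $l<\rho$ there is an isomorphism of Hodge structures*
$$IH^l(D_O)\cong\bigoplus_kH^{l-2k}(X)(-k)^{\oplus p_k}.$$
*The locus $D_O$ is nonempty, and it is irreducible if $\rho>0$.*

2. *The remaining Hodge numbers are given by $ih^{i,j}=ih^{\rho-i,\rho-j}$ and*
$$(-1)^\rho\, ih^{i,\rho-i}=[q^i]\int_X\Phi_{I_O}T(X)-\sum_{j\ne\rho-i}(-1)^{i+j}ih^{i,j}.$$

3. *The Hodge–Deligne polynomials of the strata, and so of all their unions, are*
$$HD(D_O^\circ)=\sum_{O'}(I^{-1})_{O,O'}(uv)\sum_{i,j}(-1)^{i+j}ih^{i,j}(D_{O'})\,u^iv^j.$$

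### 1.4. Brill–Noether loci

Let $(C,P,Q)$ be a twice-marked smooth curve of genus $g\ge1$. Let $J=\mathrm{Pic}^{g-1}(C)$, with theta class $\theta$. Other degrees are reached by twisting at $P$.

For a finitely supported permutation $w$ of $\mathbb Z$, put $k_w(a,b)=\#\{i\le a:w(i)>b\}$ and
$$W_w=\{L\in J:h^0(L(aP-bQ))\ge k_w(a,b)\text{ for all }a,b\}.$$
Call a function $\psi$ on these permutations *$N$-local* if it depends only on the numbers $k_w(a,b)$ with $|a|,|b|\le N$. Substituting $h^0(L(aP-bQ))$ for $k_w(a,b)$ makes $\psi$ a constructible function on $J$ (see §4), with a class $T(\psi)\in H^*(J)[q]$.

For $w$ supported in $(-N,N]$, the locus $W_w$ corresponds to the $N$-local function $\mathbf 1_{\ge w}$, for the Bruhat order. Also put $I_w(v)=P_{w_0v,w_0w}(q)$, computed in the symmetric group of any interval containing both supports. Finally, set
$$\mathcal L=\sum_{i\in\mathbb Z}h_i.$$
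This is the generator of the multispecies asymmetric simple exclusion process.

**Theorem B.** *Fix $N$, and let $(C,P,Q)$ be general.*

1. *For every $N$-local $\psi$,*
$$T(\psi)=(e^{\theta\mathcal L}\psi)(\mathrm{id}),\qquad \int_JT(\psi)=(\mathcal L^g\psi)(\mathrm{id}).$$

2. *Let $w$ be supported in $(-N,N]$, with $\rho=g-\ell(w)\ge0$. Then Theorem A applies to $W_w\subset J$, and the integral in it equals $(\mathcal L^gI_w)(\mathrm{id})$.*

3. *For such $w$ there are integers $\gamma_k\ge0$ with*
$$\sum_{i,j}(-1)^{i+j}ih^{i,j}(W_w)\,q^i=(-1)^\rho\sum_{0\le k\le\rho/2}\gamma_k\,q^k(1+q)^{\rho-2k}.$$

For $d\le g-1$ the map $G^r_d\to W^r_d$ is a small resolution, so (3) applies to $\chi(G^r_d)$. In particular, for even $\rho$ the signature of $G^r_d$ is $(-1)^{\rho/2}\gamma_{\rho/2}$.

Now let $\mathbf a=(a_0<\dots<a_r)$ and $\mathbf b=(b_0<\dots<b_r)$ have entries in $[0,d]$. Let $W_d^{\mathbf a}$ be the locus of degree $d$ line bundles with $h^0(L(-a_iP))\ge r+1-i$ for all $i$. Let $G_d^{\mathbf a,\mathbf b,\circ}$ be the variety of linear series with vanishing sequences exactly $\mathbf a$ at $P$ and $\mathbf b$ at $Q$.

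**Theorem C.** *Let $(C,P,Q)$ be general.*

1. *Put $\lambda_j=g-d+j-1+a_{r+1-j}$. Then $\chi(W_d^{\mathbf a})$ is the total weight of the oscillating tableaux with pauses $\emptyset=\mu^0,\mu^1,\dots,\mu^g$ such that $\mu^g_j\ge\lambda_j$ for $1\le j\le r+1$. The weight is the product over the steps of:*
   - *$1$ for adding a box;*
   - *$q$ for removing a box;*
   - *$-(1+(1+q)c)$ for pausing at a shape with $c$ removable boxes.*

2. *Put $A_0=\{d-g-a_j\}_j$ and $B=\{b_j\}_j$. Then*
$$\chi(G_d^{\mathbf a,\mathbf b,\circ})=\sum_{A_1,\dots,A_g}\mathrm{wt}(A_0,\dots,A_g)\,\mathcal R(A_g,B),$$
*summed over walks on $(r+1)$-element subsets of $\mathbb Z$. The weight is the product over the steps of:*
   - *$1$ for raising one element by one;*
   - *$q$ for lowering one element by one;*
   - *$-(1+q)c$ for pausing at a set with $c$ maximal runs of consecutive integers.*

   *With $\eta_j=\#\{b\in B:b<j\}-\#\{a\in A:a<j\}$, the terminal factor is*
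$$\mathcal R(A,B)=q^{\sum_j\eta_j}\prod_{j\in A\setminus B}(1-q^{-\eta_j}).$$

*In both cases, the same sum over walks of length $n$ is the coefficient of $\theta^n/n!$ in the Hirzebruch class pushed forward to $J$.*

The walks in (2) are oscillating tableaux with $r+1$ rows of integer length. Summing over $\mathbf a'\ge\mathbf a$ and $\mathbf b'\ge\mathbf b$ gives the closed variety $G_d^{\mathbf a,\mathbf b}$.

Theorem D, in §6, is a closed formula for vexillary loci. It needs neither ampleness nor transversality to all orbits.

## 2. Proof of Proposition 1

We may assume that the flags are complete. Indeed, passing to the bundle of completions leaves the frame bundle unchanged and is injective on Chow groups. By Verdier–Riemann–Roch, it multiplies the pullbacks of both sides by the same unit.

**Step 1: an algebraic recursion.** Identify $\psi$ with $\sum_w\psi(w)T_{w_0w}$ in the Hecke algebra, where $T_s^2=(q-1)T_s+q$. Then $h_i$ is right multiplication by $T_{s_i}-q$. Hence $h_i$ and $h_j$ commute for $|i-j|>1$, and
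$$h_i^2=-(1+q)h_i,\qquad h_ih_{i+1}h_i-qh_i=h_{i+1}h_ih_{i+1}-qh_{i+1}.$$
From $(1-\beta(t))/(1-q\beta(t))=e^{-(1-q)t}$ we obtain
$$\beta(s+t)=\frac{\beta(s)+\beta(t)-(1+q)\beta(s)\beta(t)}{1-q\beta(s)\beta(t)},\qquad \frac1{\beta(t)}+\frac1{\beta(-t)}=1+q.$$
Expanding with these relations gives the Yang–Baxter equation
$$R_i(s)R_{i+1}(s+t)R_i(t)=R_{i+1}(t)R_i(s+t)R_{i+1}(s).$$

We now argue as in [FK]. The product $Z_i(x)Z_{i+1}(x')$ is the product of the pairs $R_{i+j-1}(x+z_j)R_{i+j}(x'+z_j)$ in the order $j=f,\dots,1$. Applying the Yang–Baxter equation $f$ times gives
$$Z_i(x)Z_{i+1}(x')R_i(x'-x)=R_{i+f}(x'-x)Z_i(x')Z_{i+1}(x).$$
Let $s_i$ exchange $x_i$ and $x_{i+1}$. For $1\le i<e$ it follows that
$$ZR_i(x_{i+1}-x_i)=R_{i+f}(x_{i+1}-x_i)\,(s_iZ).$$

A function of words is invariant under left multiplication by $s_k$ for $k>f$. Every $h_j$ preserves this invariance: left multiplication by $s_k$ changes $\varepsilon$ in (1) only when $s_kw=ws_j$, and then the difference in (1) vanishes. For an invariant $\psi'$ we have $(h_{i+f}\psi')(\mathrm{id})=0$. Therefore, as formal power series,
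$$s_i\Phi_\psi=\Phi_\psi+\beta(x_{i+1}-x_i)\Phi_{h_i\psi}.\tag{2}$$
With $\pi_i=h_i+1+q$ and $t=x_i-x_{i+1}$, this gives
$$\Phi_{\pi_i\psi}=\frac{\Phi_\psi}{\beta(t)}+\frac{s_i\Phi_\psi}{\beta(-t)}.\tag{3}$$

**Step 2: the geometric recursion.** Suppose the proposition holds for $\psi$, for all transverse maps. Let $p:X'=\mathbb P(E_{i+1}/E_{i-1})\to X$, and replace $E_i$ by the tautological choice. The new data are transverse, since locally the new frames are the old frames translated by elements of $GL_e$.

Consider a stratum with $\omega_i\ne\omega_{i+1}$, and put $b=\min(\omega_i,\omega_{i+1})$. The image of $\ker(E_{i+1}\to F_b)$ in $E_{i+1}/E_{i-1}$ defines a section of $p$ over this stratum. On this section the new word has the larger of the two letters first. On the complementary $\mathbb A^1$-bundle it has the smaller letter first. If instead $\omega_i=\omega_{i+1}=\infty$, the word is constant on the fibres. Hence
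$$p_*T_{X'}(\psi)=T_X(\pi_i\psi).$$

The relative tangent bundle has first Chern class $t$, and $p_*G=(G-s_iG)/t$. Taking $G=\tau(t)\Phi_\psi$ and using (3) proves the proposition for $\pi_i\psi$.

If $\omega_i<\omega_{i+1}$, the indicator functions satisfy $\delta_\omega=(\pi_i-1)\delta_{\omega s_i}$. So it remains to treat $\delta_\omega$ for weakly decreasing $\omega$.

**Step 3: decreasing words.** The orbit of such a word consists of the matrices whose $(i,j)$ entry is zero for $j<\omega_i$ and nonzero for $j=\omega_i$. By transversality, $D^\circ_\omega$ is a smooth zero locus minus a normal crossings divisor. A transverse zero locus of a bundle with Chern roots $t_k$ has class $\prod\beta(t_k)\cdot T(X)$. Inclusion–exclusion therefore gives
$$\frac{T(\delta_\omega)}{T(X)}=\prod_i\prod_{\substack{j\le f\\ j<\omega_i}}\beta(x_i+z_j)\prod_{i:\,\omega_i\le f}\big(1-\beta(x_i+z_{\omega_i})\big).\tag{4}$$

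On the other side, read $Z$ from the left as a weighted walk starting at $\mathrm{id}$. A factor $R_k(t)$ swaps positions $k,k+1$ with weight $\varepsilon\beta(t)$, and does nothing with weight $1-\varepsilon\beta(t)$. Position $i$ never changes after $Z_i$.

Put $\omega_0=\infty$. We claim that on a walk ending with word $\omega$, just before $Z_i$, the values $1,\dots,\min(\omega_{i-1}-1,f)$ occupy positions $i,i+1,\dots$ in order. This holds for $i=1$. Assume it for $i$.

- If $\omega_i=j$ is finite, position $i$ receives $j$ exactly when the factor containing $z_j$ does nothing and those containing $z_{j-1},\dots,z_1$ swap.
- If $\omega_i=\infty$, all $f$ factors must swap.

In both cases the claim follows for $i+1$, and each forced step has $\varepsilon=1$. The other steps are unconstrained, and their two weights sum to $1$. So $\Phi_{\delta_\omega}$ equals (4). ∎

## 3. Proof of Theorem A

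The following lemma extends the affineness argument of Fulton and Lazarsfeld [FL] to perverse sheaves. A complex on a vector bundle is *monodromic* if its cohomology sheaves are locally constant on $\mathbb C^*$-orbits.

**Lemma 2.** *Let $\mathcal H$ be an ample bundle of rank $m$ on a smooth projective variety $X$. Let $\varphi$ be any section, and $K$ a monodromic perverse sheaf on $\mathcal H$. Then the restriction map*
$$H^k(\mathcal H,K)\to H^k(X,\varphi^*K)$$
*is bijective for $k<-m$ and injective for $k=-m$.*

*Proof.* Let $p,p'$ be the projections of $\mathcal H\times_X\mathcal H^\vee$. We use three standard facts [KS, §§3.7, 10.3].

- The shifted Fourier–Sato transform $G\mapsto Rp_!\big((p'^*G)_{\{\operatorname{Re}\langle v,\xi\rangle\le0\}}\big)[m]$ is an equivalence from monodromic perverse sheaves on $\mathcal H^\vee$ to those on $\mathcal H$.
- The direct image to $X$ of a monodromic complex equals its restriction to the zero section.
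- A perverse sheaf on a Stein manifold has $H^j_c=0$ for $j<0$.

Write $K$ as the transform of $G$. Restriction to the closed set $\{\operatorname{Re}\langle v,\xi\rangle\le0\}$ gives a morphism
$$K_0:=Rp_!p'^*G[m]\longrightarrow K.$$
It is an isomorphism along the zero section, and hence on $H^*(\mathcal H,-)$. Since $K_0$ is pulled back from $X$, we also have $H^*(\mathcal H,K_0)=H^*(X,\varphi^*K_0)$. By base change, the map in the lemma is therefore
$$H_c^{k+m}(\mathcal H^\vee,G)\to H_c^{k+m}(\mathcal H^\vee\setminus U,G),\qquad U=\{\xi:\operatorname{Re}\langle\varphi,\xi\rangle>0\}.$$
It suffices to prove $H_c^j(U,G)=0$ for $j\le0$.

Let $Y=\{\xi:\langle\varphi,\xi\rangle=1\}$. In the bundle of lines in $\mathcal H^\vee$, this is the nonvanishing locus of a section of the ample line bundle $\mathcal O(1)$. So $Y$ is smooth and affine.

Scaling gives $U\cong Y\times\{z:\operatorname{Re}z>0\}$. Since $G$ is monodromic and the half-plane is contractible, $G|_U$ is pulled back from $Y$. Thus $G|_Y[-1]$ is perverse, and
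$$H^j_c(U,G)=H_c^{j-2}(Y,G|_Y)=H_c^{j-1}(Y,G|_Y[-1]).$$
This vanishes for $j\le0$. ∎

**Proof of (1).** Let $\mathcal H=\mathrm{Hom}(E,F)$, with projection $\pi$ to $X$. Let $\Omega\subset\mathcal H$ be the bundle of cones with fibre $\overline O$, and put $K=IC_\Omega$. Then $\dim\Omega=\rho+m$.

Transversality gives $\varphi^*K=IC_{D_O}[m]$, because on the frame bundle this complex is a smooth pullback of $IC_{\overline O}$, up to shift. By Lemma 2, the restriction $IH^l(\Omega)\to IH^l(D_O)$ is bijective for $l<\rho$ and injective for $l=\rho$. It is a morphism of mixed Hodge structures [Sa].

We have $R\pi_*K=0^*K$, where $0$ is the zero section. The functor $R\pi_*$ does not lower weights and $0^*$ does not raise them. So this complex is pure, and it is the direct sum of its shifted cohomology objects [Sa, §4.5].

These objects are constant variations, because $\Omega\to X$ is Zariski locally trivial. Their fibres are the local intersection cohomology groups of $\overline O$ at $0$. As for any Schubert variety, these vanish in odd degrees and have type $(k,k)$ in degree $2k$. Thus
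$$IH^l(\Omega)\cong\bigoplus_kH^{l-2k}(X)(-k)^{\oplus p_k}.$$
Finally, $p_0=1$, and $\dim IH^0(D_O)$ is the number of irreducible components of $D_O$. This proves (1).

**Proof of (2) and (3).** The stabilizer in $\Gamma$ of a matrix is the unit group of a finite-dimensional algebra, so it is connected. Hence the cohomology sheaves of $IC_{\overline O}$ are constant of Tate type on each orbit. The frame bundle has connected fibres, so the same holds for $IC_{D_O}$ on each $D^\circ_{O'}$. Additivity of compactly supported cohomology gives
$$\sum_{i,j}(-1)^{i+j}ih^{i,j}(D_O)\,u^iv^j=\sum_{O'}I_O(O')(uv)\;HD(D^\circ_{O'}).\tag{5}$$
At $(u,v)=(q,1)$ the right side is $\int_X\Phi_{I_O}T(X)$, by Proposition 1. Together with Poincaré duality for $IH$, this proves (2). Inverting (5) proves (3). ∎

## 4. Proof of Theorem B

**The bundles.** Put $M=N+2g$, and choose a Poincaré bundle trivial on $\{Q\}\times J$. Define bundles on $J$ by their fibres:
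$$E_{a+M}=H^0(L(aP+MQ))\quad(g-M\le a\le M),\qquad E=E_{2M},$$
$$F_{b+M}=E/H^0(L(MP-bQ))\quad(-M<b\le M-g),\qquad F=F_{2M-g}.$$
Let $\varphi$ be the quotient map. Then
$$\ker(E_{a+M}\to F_{b+M})=H^0(L(aP-bQ)).$$
Shift indices by $-M$, so that $S_{e+f}$ permutes $(-M,e+f-M]$. An $N$-local function is then a function on $\Gamma$-orbits, and so defines a constructible function on $J$.

Pflueger's versality theorem [Pf, Theorem 1.1] concerns the two flags in $E$ given by the subbundles $H^0(L(aP+MQ))$ and $H^0(L(MP-bQ))$. It states that, for general $(C,P,Q)$, the induced map from the frame bundle of $E$ to the product of the two flag varieties is smooth. The stack of such pairs of flags is the quotient by $\Gamma$ of the space of surjective matrices. So $\varphi$ is transverse.

The line bundles $E_i/E_{i-1}$ for $i>g$, and $\ker(F_j\to F_{j-1})$, are restrictions of the Poincaré bundle to $P$ or $Q$. They are numerically trivial. Also $\operatorname{ch}(E_g)=g-\theta$ and $E^\vee$ is ample [ACGH, Chapters VII–VIII]. Thus $\mathrm{Hom}(E,F)$ is an iterated extension of ample bundles, and so is ample. In cohomology we have $z_j=0$ for all $j$, $x_i=0$ for $i>g$, and
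$$\sum_{i\le g}x_i=\theta,\qquad\sum_{i\le g}x_i^k=0\quad(k\ge2).\tag{6}$$

**Proof of (1).** Since $T(J)=1$, Proposition 1 gives
$$T(\psi)=\big(Z_1(x_1)\cdots Z_g(x_g)\psi\big)(\mathrm{id})\big|_{z=0}.$$
Locality gives $h_j\psi=0$ for $|j|>N$. By (2), the right side is therefore a symmetric power series in $x_1,\dots,x_g$.

For $n\le g$, expand its degree $n$ part in power sums. Only the term $(\sum x_i)^n$ survives (6). It is also the only term containing $x_1\cdots x_n$, which it contains with coefficient $n!$. So the degree $n$ part of $T(\psi)$ is $\theta^n/n!$ times the coefficient of $x_1\cdots x_n$.

Since $\beta(x)=x+O(x^2)$, that coefficient is
$$(\mathcal L_1\cdots\mathcal L_n\psi)(\mathrm{id}),\qquad \mathcal L_i=\sum_{j=i-M}^{i+M-g-1}h_j.$$
Distant $h_j$ commute, so induction gives $h_j\mathcal L^l\psi=0$ for $|j|>N+l$. Each $\mathcal L_i$ with $1\le i\le g$ contains every $h_j$ with $|j|\le N+g$. Hence the coefficient is $(\mathcal L^n\psi)(\mathrm{id})$. Since $\int_J\theta^g=g!$, this proves (1).

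**Proof of (2).** The permutation $w$ has no left or right descent $s_j$ with $|j|\ge N$. So it is the shortest representative of its $\Gamma$-orbit $O$, which has codimension $\ell(w)$. Moreover $D_O=W_w$, because the conditions with $|a|\ge N$ or $|b|\ge N$ follow from Riemann–Roch.

The absence of these descents also makes $I_w$ invariant under left and right multiplication by those $s_j$. The corresponding double cosets are determined by the $k_v(a,b)$ with $|a|,|b|<N$. So $I_w$ is $N$-local. Now apply Theorem A and part (1).

**Proof of (3).** By the locality just used, we may compute $(\mathcal L^gI_w)(\mathrm{id})$ in the symmetric group of $(-M,M]$. Under the identification in §2, $I_z$ is the Kazhdan–Lusztig element $q^{\ell(w_0z)/2}C'_{w_0z}$, and $\pi_i$ is right multiplication by $q^{1/2}C'_{s_i}$.

The multiplication rule of [KL1] says that $\pi_iI_z=(1+q)I_z$ if $z(i)<z(i+1)$. Otherwise $\pi_iI_z$ is a combination of the $q^{(\ell(z')-\ell(z)+1)/2}I_{z'}$ with $\ell(z')-\ell(z)$ odd and at least $-1$. Its coefficients are nonnegative integers [KL2]. Summing over $i$ gives
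$$\mathcal LI_z=-(1+q)\operatorname{des}(z)\,I_z+\sum_{z'}m(z,z')\,q^{(\ell(z')-\ell(z)+1)/2}I_{z'},\qquad m(z,z')\in\mathbb Z_{\ge0},\tag{7}$$
where $\operatorname{des}(z)$ is the number of descents.

Iterate (7) $g$ times, and use $I_z(\mathrm{id})=\delta_{z,\mathrm{id}}$. A surviving term that uses the second summand $n$ times is a nonnegative integer times $q^k(-1-q)^{g-n}$. Here $k=(n-\ell(w))/2$ is a nonnegative integer, and $g-n=\rho-2k$. ∎

**Example.** Take $w=s_0s_2$, the non-vexillary pattern $2143$. Then $W_w$ is the intersection of two theta divisors differing by $2(P-Q)$.

- For $g=4$, (7) gives $14(1+q)^2+16q$. This agrees with the complete intersection formula $\int_J\beta(\theta)^2$.
- For $g=5$, $W_w$ is a singular threefold. One finds $(\gamma_0,\gamma_1)=(30,94)$ and $p_1=3$. Hence $ih^{1,1}=28$, $ih^{0,3}=36$ and $ih^{1,2}=217$.

## 5. Proof of Theorem C

Identify $J$ with $\mathrm{Pic}^d(C)$ by $L\mapsto L((d-g+1)P)$.

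**Proof of (1).** Let $i_1<i_2<\cdots$ be the positions where $w$ is positive, and define the partition $\mu(w)$ by $\mu_j=j-i_j$. Then $k_w(a,0)\ge j$ if and only if $\mu_j\ge j-a$. So $W^{\mathbf a}_d$ is given by the local condition $\mu_j\ge\lambda_j$ for $j\le r+1$.

Right multiplication by $s_i$ changes $\mu(w)$ only when exactly one of $w(i),w(i+1)$ is positive. It then adds a box if $w(i)<w(i+1)$, and removes one otherwise. On functions of $\mu$ we therefore have
$$\mathcal L\psi(\mu)=\sum_{\nu=\mu+\square}\big(\psi(\nu)-\psi(\mu)\big)+q\sum_{\nu=\mu-\square}\big(\psi(\nu)-\psi(\mu)\big).$$
A shape with $c$ removable boxes has $c+1$ addable boxes. Now apply Theorem B(1).

As a check, for $W^0_3$ in genus $4$ the sum is $-(1+11q+9q^2+q^3)$. This equals $\chi(\mathrm{Sym}^3C)-2q$, as it must, since the Abel–Jacobi map contracts two lines.

**Proof of (2).** Given $w$, take a vector space with basis $(e_i)_{i\in\mathbb Z}$ and filtrations
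$$U_a=\langle e_i:i\le a\rangle,\qquad U^b=\langle e_i:w(i)>b\rangle.$$
For a subspace $V$ of dimension $r+1$, set
$$A(V)=\{a:V\cap U_a\ne V\cap U_{a-1}\},\qquad B(V)=\{b:V\cap U^{b-1}\ne V\cap U^b\}.$$
Fix $B$, and let $\psi_A(w)=\chi\{V:A(V)=A,\ B(V)=B\}$. Every such $V$ lies in $U_{\max A}\cap U^{\min B-1}$. This doubly filtered space is determined by finitely many $k_w(a,b)$, so $\psi_A$ is local.

Filter the sections of $L$ on $C\setminus\{P,Q\}$ by pole order at $P$ and vanishing order at $Q$. The fibre of $G_d^{\mathbf a,\mathbf b,\circ}\to J$ is then the variety above, for $A=\{d-g+1-a_j\}$ and $B=\{b_j+1\}$. On each stratum the two filtrations split simultaneously, Zariski locally. So the Hirzebruch class of $G_d^{\mathbf a,\mathbf b,\circ}\to J$ is $T(\psi_A)$.

The formula to be proved is unchanged when $A$ and $B$ are both translated by $-1$. It remains to compute $\mathcal L\psi_A$ and $\psi_A(\mathrm{id})$.

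*The action of $\mathcal L$.* As in Step 2 of §2, $\pi_i\psi_A(w)$ is $\chi$ of the variety of pairs $(U_i',V)$. Here $U_i'/U_{i-1}$ is a line in $U_{i+1}/U_{i-1}$, and $V$ has sets $A,B$ after $U_i$ is replaced by $U'_i$. Project this variety to $V$. The image of $V\cap U_{i+1}$ in $U_{i+1}/U_{i-1}$ has dimension $|A\cap\{i,i+1\}|$.

If this dimension is $0$ or $2$, then $U_i'$ is arbitrary, so $h_i\psi_A=0$. If it is $1$, the jump occurs at $i$ exactly when $U'_i/U_{i-1}$ equals that image. So for $i\in A$, $i+1\notin A$ and $A^+=s_iA$,
$$\pi_i\psi_A=\psi_A+\psi_{A^+},\qquad \pi_i\psi_{A^+}=q(\psi_A+\psi_{A^+}).$$
Equivalently,
$$h_i\psi_A=\psi_{A^+}-q\psi_A,\qquad h_i\psi_{A^+}=q\psi_A-\psi_{A^+}.$$
Each run of $A$ allows exactly one raising move and one lowering move. Summing over $i$ gives the stated step weights.

*The terminal value.* We show that $\psi_A(\mathrm{id})=\mathcal R(A,B)$. This is a parabolic $R$-polynomial (compare [Br]), and we compute it directly.

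Let $V_j$ be the projection of $V$ to the coordinates $\le j$, and put $V'_j=V\cap U_j$. We choose the pairs $V'_j\subset V_j$ successively. The space $S=V_{j-1}/V'_{j-1}$ has dimension $n=\eta_j$. The next pair amounts to subspaces $Y'\subset Y\subset S\oplus\mathbb Ce_j$ such that $Y\to S$ is onto and $Y'\cap S=0$. Here $\dim Y=n+\mathbf 1_{j\in B}$ and $\dim Y'=\mathbf 1_{j\in A}$.

These choices form Zariski locally trivial fibrations. Their fibres have $\chi$ equal to:

- $q^n$, if $j$ lies in both or neither of $A,B$;
- $1$, if $j\in B\setminus A$;
- $q^{n-1}(q^n-1)$, if $j\in A\setminus B$.

If $\eta$ ever becomes negative, the variety is empty and $\mathcal R(A,B)=0$. Otherwise, pair each fall of $\eta$ from $n$ to $n-1$ with a rise from $n-1$ to $n$. The pair contributes $q^{n-1}\cdot q^n(1-q^{-n})$, so the total product is $\mathcal R(A,B)$.

Theorem B(1) now gives the result. ∎

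## 6. A closed formula for vexillary loci

Consider bundles on $X$
$$E^{(1)}\subset\dots\subset E^{(t)}\xrightarrow{\varphi}F^{(1)}\twoheadrightarrow\dots\twoheadrightarrow F^{(t)}.$$
Put $K_i=\ker(E^{(i)}\to F^{(i)})$, $\kappa_i=\dim K_i$ and $D_{\mathbf k}=\{\kappa_i\ge k_i\text{ for all }i\}$.

The loci in $\mathcal H=\mathrm{Hom}(E^{(t)},F^{(1)})$ where $\kappa$ is constant are smooth. Assume only that $\varphi$ is transverse to those with $\kappa\ge\mathbf k$. This follows from the hypothesis of [ACT] that the strata, taken as schemes, are smooth of the expected dimension.

Let $\mathbf m$ range over sequences $0=m_0\le m_1\le\dots\le m_t$ with $m_i\le\operatorname{rk}E^{(i)}$. For $m_{i-1}<j\le m_i$, put
$$E(j)=E^{(i)},\qquad F(j)=F^{(i)},\qquad \lambda_j=\operatorname{rk}F(j)-\operatorname{rk}E(j)+j.$$
Define a $CH^*(X)[q]$-linear map by
$$\Delta_{\mathbf m}\Big(\prod_j\xi_j^{n_j}\Big)=\det\big(c_{\lambda_j+n_j+l-j}(F(j)-E(j))\big)_{1\le j,l\le m_t}.$$
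For a bundle $V$ with Chern roots $v_a$, write $\tau(\xi\otimes V)=\prod_a\tau(\xi+v_a)$. With $q$-binomial coefficients, set
$$\nu(k,j)=(-1)^{j-k}q^{\binom{j-k+1}2}\begin{bmatrix}j-1\\k-1\end{bmatrix}\qquad(j\ge k\ge1).$$
Set $\nu(k,0)=1$ for $k\le0$, and $\nu=0$ in all other cases.

**Theorem D.** *With $[n]!$ denoting the $q$-factorial,*
$$T(D_{\mathbf k})=\sum_{\mathbf m}\prod_{i=1}^t\frac{\nu(k_i-m_{i-1},\,m_i-m_{i-1})}{[m_i-m_{i-1}]!}\;\Delta_{\mathbf m}\!\left(\prod_j\frac{\tau(\xi_j\otimes E(j))}{\tau(\xi_j\otimes F(j))}\prod_{l<j}\frac1{\tau(\xi_j-\xi_l)}\right)T(X).$$

*Proof.* Let $Y_{\mathbf m}$ parametrize complete flags $V_1\subset\dots\subset V_{m_t}$ with $V_{m_i}\subset K_i$. It lies in the tower of projective bundles $\mathbb P(E(j)/V_{j-1})$. There it is the zero locus of a section of a bundle with graded pieces $\mathrm{Hom}(V_j/V_{j-1},F(j))$.

Terms with nonzero coefficient have $\mathbf m\ge\mathbf k$, and for these the section is transverse. Indeed, the universal version of $Y_{\mathbf m}$ over $\mathcal H$ is smooth, and it is a fibre bundle over each stratum. The image of its differential therefore contains the tangent space of the stratum, to which $\varphi$ is transverse.

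Put $\xi_j=-c_1(V_j/V_{j-1})$. The Kempf–Laksov formula [AF, §1] says that multiplying by $[Y_{\mathbf m}]$ and pushing forward to $X$ is the map $\Delta_{\mathbf m}$. The argument of $\Delta_{\mathbf m}$ in the theorem is $\tau$ of the relative tangent bundle of the tower, divided by $\tau$ of the normal bundle. So, as in [ACT], $\Delta_{\mathbf m}(\cdots)T(X)=T(Y_{\mathbf m})$.

Over a stratum, $Y_{\mathbf m}$ is empty unless $\mathbf m\le\kappa$. In that case it is a tower of projective bundles whose fibre has
$$\chi=\prod_i[m_i-m_{i-1}]!\begin{bmatrix}\kappa_i-m_{i-1}\\m_i-m_{i-1}\end{bmatrix}.$$
It therefore suffices to show that
$$\sum_{\mathbf m\le\kappa}\prod_i\nu(k_i-m_{i-1},m_i-m_{i-1})\begin{bmatrix}\kappa_i-m_{i-1}\\m_i-m_{i-1}\end{bmatrix}=\prod_i\mathbf 1_{\kappa_i\ge k_i}.\tag{8}$$

We use the standard identities
$$\delta_{n,l}=\sum_j(-1)^{j-l}q^{\binom{j-l}2}\begin{bmatrix}j\\l\end{bmatrix}\begin{bmatrix}n\\j\end{bmatrix},\qquad \sum_{i=0}^s(-1)^iq^{\binom i2}\begin{bmatrix}j\\i\end{bmatrix}=(-1)^sq^{\binom{s+1}2}\begin{bmatrix}j-1\\s\end{bmatrix}.$$
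For $k\ge1$, sum the first over $l\ge k$ and apply the second. This gives
$$\sum_j\nu(k,j)\begin{bmatrix}n\\j\end{bmatrix}=\mathbf 1_{n\ge k}\qquad(n\ge0),$$
which also holds trivially for $k\le0$. Apply it to the sums over $m_t,m_{t-1},\dots,m_1$ in turn, noting that $m_{i-1}\le\kappa_{i-1}\le\kappa_i$. This proves (8). ∎

**Remark.** In the version of [ACT] that I consulted, Theorem 2 sums only over weakly increasing sequences $\mathbf k^+$, and this omits terms. For $\mathbf k=(1,2)$ and $\mathbf p=(3,3)$, the fibre of the resolution over a zero of $\varphi$ is the flag variety of $\mathbb C^3$. It has six cells, but only five sequences occur in the sum. The proofs above do not use that theorem.

## References

- [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- [ACT] D. Anderson, L. Chen, N. Tarasca, *Motivic classes of degeneracy loci and pointed Brill–Noether varieties*, arXiv:2010.05928.
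- [ACT2] D. Anderson, L. Chen, N. Tarasca, *K-classes of Brill–Noether loci and a determinantal formula*, arXiv:1705.02992.
- [AF] D. Anderson, W. Fulton, *Chern class formulas for classical-type degeneracy loci*, arXiv:1504.03615.
- [Ag] D. Aggarwal, *Brill–Noether theory for totally ramified covers of the projective line*, arXiv:2604.26193.
- [AMSS] P. Aluffi, L. Mihalcea, J. Schürmann, C. Su, *Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem*, Ann. Sci. Éc. Norm. Supér. (2024).
- [BH] A. Bud, R. Haburcak, *Pointed Hurwitz–Brill–Noether theory*, arXiv:2610.38023.
- [Br] F. Brenti, *Kazhdan–Lusztig and R-polynomials, Young's lattice, and Dyck partitions*, Pacific J. Math. 207 (2002).
- [BSY] J.-P. Brasselet, J. Schürmann, S. Yokura, *Hirzebruch classes and motivic Chern classes for singular spaces*, J. Topol. Anal. 2 (2010).
- [CP] M. Chan, N. Pflueger, *Euler characteristics of Brill–Noether varieties*, arXiv:1708.09378.
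- [De] O. Debarre, *Théorèmes de Lefschetz pour les lieux de dégénérescence*, Bull. Soc. Math. France 128 (2000).
- [FF] C. Felisetti, C. Fontanari, *Betti numbers of Brill–Noether varieties on a general curve*, arXiv:2107.11109.
- [FK] S. Fomin, A. Kirillov, *The Yang–Baxter equation, symmetric functions, and Schubert polynomials*, Discrete Math. 153 (1996).
- [FL] W. Fulton, R. Lazarsfeld, *On the connectedness of degeneracy loci and special divisors*, Acta Math. 146 (1981).
- [FRW] L. Fehér, R. Rimányi, A. Weber, *Motivic Chern classes and K-theoretic stable envelopes*, Proc. Lond. Math. Soc. 122 (2021).
- [Je] M. Jeon, *Motivic classes of isotropic degeneracy loci and symmetric orbit closures*, arXiv:2509.24348.
- [KL1] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).
- [KL2] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).
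- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [KZ] A. Knutson, P. Zinn-Justin, *Schubert puzzles and integrability II: multiplying motivic Segre classes*, preprint, 2021.
- [Pf] N. Pflueger, *Versality of Brill–Noether flags and degeneracy loci of twice-marked curves*, arXiv:2103.10969.
- [PP] A. Parusiński, P. Pragacz, *Chern–Schwartz–MacPherson classes and the Euler characteristic of degeneracy loci and special divisors*, J. Amer. Math. Soc. 8 (1995).
- [Ri] R. Rimányi, *Probability-theoretic interpretation of degeneracy locus formulas*, arXiv:2609.06237.
- [Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [SXZ] C. Su, R. Xiong, C. Zhong, *Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells*, arXiv:2603.07269.
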